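\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[Capability of nilpotent products]{Capability of nilpotent
products of cyclic groups without basic commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20D15, Secondary 20F12, 20F40}

\begin{abstract}
Magidin proved that for $p>k$, a $k$-nilpotent product of nontrivial
cyclic $p$-groups is capable exactly when the largest order of a
factor occurs at least twice. We give a short proof, in which the
required central extension is a group of units of a truncated
polynomial ring. We also give a short proof of his bound on the orders
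of the generators of a capable $p$-group of arbitrary class.
\end{abstract}

\maketitle

\section{Introduction}

P.~Hall's programme for classifying $p$-groups~\cite{hall} raises the
problem of recognising the groups that occur as central quotients.

\begin{definition}
A group is \emph{capable} if it is isomorphic to $K/Z(K)$ for some
group~$K$.
\end{definition}

Baer~\cite{baer} solved the problem for direct sums of cyclic groups.
Magidin~\cite{mag0,mag1} extended the solution for finite abelian
$p$-groups to $k$-nilpotent products of cyclic $p$-groups with $p>k$.
He also found a necessary condition that is valid for every prime and
every class.

His proof of sufficiency computes the center of the $(k+1)$-nilpotent
product from Struik's normal form~\cite{struik}, which rests in turn
on the basis theorem for free nilpotent groups. One must then control
the expansion of $[b,x]$ in basic commutators, for $b$ basic and $x$ a
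generator. The original treatment of this step had a gap, which
Magidin closed in~\cite{mag2} using the ``shoving'' process of Ward
and Hurley. This corrected argument is the simplest earlier proof
known to us.

Here we use a different central extension, generated by the elements
$1+X_i$ of a ring of noncommuting polynomials. Its center is found by
looking at the first letter of a word, and its central quotient is
identified by dividing by the degree. No basis theorem, normal form
for the group, or rewriting of commutators is needed. For necessity,
an induction on the class replaces the appendix of~\cite{mag0}. We
quote only two textbook facts: the Hall--Petrescu formula for
necessity, and the existence of the Lie ring of a group for
sufficiency.

The ingredients are classical. The substitution $x_i\mapsto1+X_i$ is
due to Magnus~\cite{magnus}. The injectivity argument in
Lemma~\ref{faithful} is the usual proof of the Dynkin--Specht--Wever
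lemma (cf.~\cite[Ch.~V, \S4]{jacobson}), carried out in the Lie ring
of the group. Results akin to that lemma are due to
Thrall~\cite{thrall}, for relatively free groups of class less
than~$p$, and to Moran~\cite{moran}, for dimension subgroups.

Section~\ref{sec:defs} fixes notation. The two main results
of~\cite{mag0} are proved in full as Theorem~\ref{necessity} in
Section~\ref{sec:nec} and Theorem~\ref{main} in
Section~\ref{sec:center}. Sections~\ref{sec:applic}
and~\ref{sec:quest}, which those proofs do not use, contain two
by-products and a question.

\section{Definitions and notation}\label{sec:defs}

In a group $G$ we put $[x,y]=x^{-1}y^{-1}xy$, $G_1=G$ and
$G_{n+1}=[G_n,G]$. ``Class~$k$'' means that $G_{k+1}=1$. Throughout,
$p$ is a prime, $k\geq1$, and
\[ 1\leq\alpha_1\leq\cdots\leq\alpha_r,\qquad q_i=p^{\alpha_i}. \]

\subsection*{Nilpotent products}
Let $F$ be the free product of cyclic groups
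$\langle x_1\rangle,\ldots,\langle x_r\rangle$ of orders
$q_1,\ldots,q_r$. Their \emph{$k$-nilpotent product} is $F/F_{k+1}$.
Thus, if $y_1,\ldots,y_r$ lie in a group of class~$k$ and
$y_i^{q_i}=1$, then $x_i\mapsto y_i$ defines a homomorphism on
$F/F_{k+1}$. Mapping to the direct product shows that $x_i$ still has
order $q_i$ in $F/F_{k+1}$.

\subsection*{Powers of a product}
The Hall--Petrescu formula~\cite[Appendix~A]{ddms} says that for
elements $u,w$ of a group and $m\geq1$, there are
$d_s\in\langle u,w\rangle_s$ with
\begin{equation}\label{petrescu}
u^mw^m=(uw)^m\,d_2^{\binom m2}d_3^{\binom m3}\cdots d_m^{\binom mm}.
\end{equation}
Suppose that $m$ is a power of $p$, that $1\leq s\leq m$, and that
$p^j$ is the largest power of $p$ dividing~$s$. The identity
$s\binom ms=m\binom{m-1}{s-1}$ shows that
\begin{equation}\label{binom}
m/p^j\ \text{ divides }\ \binom ms.
\end{equation}

\subsection*{The Lie ring of a group}
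Write $L_n=G_n/G_{n+1}$ additively. The bracket
\[ [gG_{m+1},hG_{n+1}]=[g,h]G_{m+n+1}\qquad(g\in G_m,\ h\in G_n) \]
makes $L=\bigoplus_{n\geq1}L_n$ a graded Lie ring, generated by the
images in $L_1$ of any generating set of~$G$; see~\cite[Ch.~I]{lazard}.

\section{A necessary condition}\label{sec:nec}

As in~\cite{mag0}, we bound the exponents of the lower central terms
of a two-generator group. The shortcut comes from the fact that the
bound for the $n$th term in class $c$ depends only on $c-n$, so that
both can be lowered at once.

\begin{lemma}\label{powers}
Let $H=\langle y,z\rangle$ have class $c$, and suppose that
$[y^{p^a},z]=1$ for some $a\geq0$. Let $2\leq n\leq c$ and
$m=p^{a+\lfloor(c-n)/(p-1)\rfloor}$. Then
\begin{itemize}
\item[(i)] $[u^m,v]=[u,v]^m$ for all $u\in H_{n-1}$ and $v\in H$;
\item[(ii)] $w^m=1$ for all $w\in H_n$.
\end{itemize}
In particular, taking $n=2$, the element
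$z^{p^{a+\lfloor(c-2)/(p-1)\rfloor}}$ commutes with~$y$.
\end{lemma}

\begin{proof}
We use induction on $c$ and, for fixed $c$, descending induction
on~$n$. We first claim that
\begin{equation}\label{hom}
(uw)^m=u^mw^m\qquad(u\in H,\ w\in H_n).
\end{equation}
Since $u$ and $w$ commute modulo $H_{n+1}$, we have
$\langle u,w\rangle_2\subseteq H_{n+1}$, so the element $d_s$
in~\eqref{petrescu} lies in $H_{n+s-1}$. If $n+s-1>c$, as always
happens when $n=c$, then $d_s=1$. Otherwise, let $p^j$ be the largest
power of $p$ dividing~$s$. As $s-1\geq p^j-1\geq j(p-1)$, part~(ii)
for $H_{n+s-1}$ gives $d_s^{m/p^j}=1$. Now \eqref{binom}
proves~\eqref{hom}.

For (i), apply \eqref{hom} with $w=[u,v]$:
\[ u^m[u^m,v]=v^{-1}u^mv=(u[u,v])^m=u^m[u,v]^m. \]

For (ii), note that $N=\{w\in H_n\mid w^m=1\}$ is a normal subgroup
of~$H$, by~\eqref{hom}. If $n=2$, then $[y,z]^m=[y^m,z]=1$, so $N$
contains the normal closure of $[y,z]$, which is~$H_2$. If $n>2$,
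apply (ii) to $H/H_c$ with $(c-1,n-1)$ in place of $(c,n)$; this does
not change~$m$. We find that $u^m\in H_c\subseteq Z(H)$ for all
$u\in H_{n-1}$. By~(i), $N$ contains every $[u,v]$ with
$u\in H_{n-1}$ and $v\in H$, and these generate~$H_n$.
\end{proof}

\begin{theorem}[{Magidin~\cite[Theorem~3.2]{mag0}; Hall~\cite{hall}
for $k<p$}]\label{necessity}
Let $G$ be a $p$-group of class $k$, generated by elements
$x_1,\ldots,x_r$ of orders $1<p^{\alpha_1}\leq\cdots\leq p^{\alpha_r}$.
If $G$ is capable, then $r>1$ and
\[ \alpha_r\leq\alpha_{r-1}+\left\lfloor\frac{k-1}{p-1}\right\rfloor. \]
\end{theorem}

\begin{proof}
Write $G=K/Z(K)$, and lift each $x_i$ to $y_i\in K$. Then $K$ has class
$k+1$ and is generated by $Z(K)$ and the~$y_i$. If $r=1$, then $K$ is
abelian and $G$ is trivial, which it is not. So $r>1$. For each $i<r$,
Lemma~\ref{powers} applies with $y=y_i$, $z=y_r$, $a=\alpha_{r-1}$ and
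$c=k+1$. Hence, for $m=p^{\alpha_{r-1}+\lfloor(k-1)/(p-1)\rfloor}$, the
element $y_r^m$ commutes with every~$y_i$. It is therefore central,
and $x_r^m=1$.
\end{proof}

\section{The center of a group of units and Magidin's
Theorem}\label{sec:center}

For $n\geq1$, let $A(n)$ be the quotient of the free associative ring
$\mathbb Z\langle X_1,\ldots,X_r\rangle$ by the ideal generated by
$q_1X_1,\ldots,q_rX_r$ and all words of length $n+1$. This ideal is
additively spanned by multiples of words, so we may compare
coefficients in $A(n)$. The constant term of an element is an integer,
and the coefficient of a nonempty word $w$ of length at most $n$ is an
integer modulo
\[ q(w)=\min\{q_i\mid X_i\text{ occurs in }w\}. \]
The elements without constant term are nilpotent, so those with
constant term~$1$ form a group. Let $M(n)$ be its subgroup generated
by $1+X_1,\ldots,1+X_r$.

\begin{lemma}\label{center}
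If $r>1$ and $q_{r-1}=q_r$, then the center of $M(n+1)$ is the kernel
of the surjection $M(n+1)\to M(n)$ that deletes the words of length
$n+1$.
\end{lemma}

\begin{proof}
Words of length $n+1$ are central in $A(n+1)$, so the kernel is
central. If $g$ is not in the kernel, then some nonempty word $w$ of
length at most $n$ has nonzero coefficient in~$g$. Choose
$X\in\{X_{r-1},X_r\}$ different from the first letter of~$w$. Since
$q(wX)=q(w)$, the word $wX$ has nonzero coefficient in~$gX$. It does
not occur in $Xg$, because it does not begin with~$X$. So $g$ does not
commute with $1+X$.
\end{proof}

It remains to recognise the quotient.

\begin{lemma}\label{faithful}
Let $G$ be the $k$-nilpotent product of cyclic groups
$\langle x_i\rangle$ of orders $q_1,\ldots,q_r$. If $p>k$, then
$x_i\mapsto1+X_i$ defines an isomorphism $\varphi\colon G\to M(k)$.
\end{lemma}

\begin{proof}
Let $A=A(k)$, and let $I$ be the ideal generated by the~$X_i$. For
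$u\in I^m$ and $v\in I^n$, the group commutator of $1+u$ and $1+v$ is
\begin{equation}\label{comm}
1+(1+u)^{-1}(1+v)^{-1}(uv-vu)\equiv1+uv-vu\pmod{I^{m+n+1}}.
\end{equation}
Hence $M(k)_n\subseteq1+I^n$, and $M(k)$ has class~$k$. Since $k<p$,
\eqref{binom} shows that $q_i$ divides $\binom{q_i}{s}$ for
$1\leq s\leq k$, so $(1+X_i)^{q_i}=1$. Thus $\varphi$ is a
well-defined surjective homomorphism.

Let $L=L_1\oplus\cdots\oplus L_k$ be the Lie ring of~$G$. It is
generated by the elements $\xi_i=x_iG_2$, and $q_i\xi_i=0$; so
$q_rL=0$. For $g\in G_n$ we have $\varphi(g)\in1+I^n$, and we let
$\mu(gG_{n+1})$ be the homogeneous part of degree $n$ of~$\varphi(g)$.
This defines an additive map $\mu\colon L\to A$ with $\mu(\xi_i)=X_i$,
and \eqref{comm} gives
\[ \mu([a,b])=\mu(a)\mu(b)-\mu(b)\mu(a)\qquad(a,b\in L). \]

The map that multiplies each $L_n$ by $n$ is a derivation of~$L$. So
we may enlarge $L$ to a graded Lie ring
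$\widehat L=\mathbb Z\delta\oplus L$, in which $\delta$ has degree~$0$
and $[\delta,a]=na$ for $a\in L_n$. The operator $t\mapsto[t,\xi_i]$
on $\widehat L$ is killed by $q_i$. It also raises degrees by one, so
any product of $k+1$ such operators is zero. Therefore the rule
$t\cdot X_i=[t,\xi_i]$ makes $\widehat L$ a right $A$-module. Moreover,
\begin{equation}\label{action}
t\cdot\mu(a)=[t,a]\qquad(t\in\widehat L,\ a\in L).
\end{equation}
Indeed, the elements $a$ for which this holds for all $t$ form an
additive subgroup containing the~$\xi_i$. If $a$ and $b$ belong to it,
then so does $[a,b]$, by the Jacobi identity:
\[ t\cdot\mu([a,b])=[[t,a],b]-[[t,b],a]=[t,[a,b]]. \]

Suppose now that $g\neq1$ and $\varphi(g)=1$. Choose $n\leq k$ with
$g\in G_n\setminus G_{n+1}$, and put $a=gG_{n+1}\neq0$. Then
$\mu(a)=0$, so \eqref{action} yields
\[ na=[\delta,a]=\delta\cdot\mu(a)=0. \]
But $q_ra=0$ and $1\leq n<p$, so $a=0$, a contradiction.
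\end{proof}

\begin{theorem}[{Magidin~\cite[Theorem~6.4]{mag0}; Baer~\cite{baer}
for $k=1$}]\label{main}
Let $p>k$, and let $G$ be the $k$-nilpotent product of cyclic groups
of orders $1<p^{\alpha_1}\leq\cdots\leq p^{\alpha_r}$. Then $G$ is
capable if and only if $r>1$ and $\alpha_{r-1}=\alpha_r$.
\end{theorem}

\begin{proof}
Here $\lfloor(k-1)/(p-1)\rfloor=0$, so a capable $G$ satisfies the
conditions by Theorem~\ref{necessity}. Conversely, if they hold, then
Lemmas~\ref{center} and~\ref{faithful} give
\[ M(k+1)/Z\bigl(M(k+1)\bigr)\cong M(k)\cong G.\qedhere \]
\end{proof}

\section{Two applications}\label{sec:applic}

In this section $G$ is the $k$-nilpotent product of cyclic groups
$\langle x_i\rangle$ of orders $q_1,\ldots,q_r$, with $r>1$.

Lemma~\ref{center} assumes nothing about the size of~$p$, so it can be
iterated. Write $Z_c$ for the $c$th term of the upper central series.
Results like the following were obtained by Hokmabadi by way of the
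$(k+c)$-nilpotent product; see the account in~\cite[\S\S1 and~3]{pm}.

\begin{corollary}
If $p>k$ and $q_{r-1}=q_r$, then $G\cong M(k+c)/Z_c(M(k+c))$ for every
$c\geq1$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{center} $c$ times, and then Lemma~\ref{faithful}.
\end{proof}

We can also recover the description of the center on which the
earlier proof was based.

\begin{corollary}[{\cite[Theorem~6.3]{mag0}, \cite{mag2}}]
If $2\leq k\leq p$, then $Z(G)=\langle x_r^{q_{r-1}},G_k\rangle$.
\end{corollary}

\begin{proof}
The subgroup $G_k$ is central. So is $x_r^{q_{r-1}}$, by
Lemma~\ref{powers} applied to each $\langle x_i,x_r\rangle$, $i<r$,
with $c=k$. Factoring out this element replaces $q_r$ by $q_{r-1}$, so
it suffices to prove that $Z(G)\subseteq G_k$ when $q_{r-1}=q_r$.

Let $B$ be the quotient of $A(k)$ by the ideal spanned by
$X_1^k,\ldots,X_r^k$. In $B$ we have $(1+X_i)^{q_i}=1$
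by~\eqref{binom}, since $k-1<p$. Hence $x_i\mapsto1+X_i$ maps $G$ to
the units of~$B$. The word $wX$ in the proof of Lemma~\ref{center}
contains two different letters, so its coefficient is unaffected by
passing to~$B$. That proof therefore shows that $Z(G)$ has trivial
image in $M(k-1)$, which is $G/G_k$ by Lemma~\ref{faithful}.
\end{proof}

\section{A related question}\label{sec:quest}

Lemma~\ref{faithful} fails for $k\geq p$, since $X_i^p$ then has
nonzero coefficient in $(1+X_i)^{q_i}$. Magidin showed that the
condition of Theorem~\ref{necessity} is still sufficient for nilpotent
products when $k=p$ (in~\cite{mag0} for $p=2$, and in~\cite{mag2} in
general). That case lies outside Theorem~\ref{main}, and we have not
reproved it.

\begin{question}
Can the case $k\geq p$ be treated by replacing the relations
$q_iX_i=0$ with $(1+X_i)^{q_i}=1$?
\end{question}

\end{document}
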